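\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Derivation of a Sharp Local TCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a local form of the TCP theorem which needs no asymptotic condition, no point fields and no Haag duality. In any theory of local algebras with the Bisognano--Wichmann property, the TCP conjugate of a local operator is obtained as a limit from explicit, theory independent superpositions of its proper orthochronous Poincar\'e transforms. An operator localized in a double cone of radius $r$ has its conjugate localized in the reflected double cone enlarged to any radius above $3r$. The factor 3 is optimal. For additive theories, which include those generated by the action principle in its causal form, no enlargement is needed. It follows that TCP preserves every covariant subsystem, commutes with spontaneously broken symmetries, and is the same operation in all locally normal vacua with the Bisognano--Wichmann property.
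\end{abstract}

\maketitle

\section{Introduction}

Selover and Sudarshan \cite{SS} proposed to base the TCP theorem on Schwinger's action principle \cite{Schwinger}, so that it would apply to bound states, unstable states and effective theories. Their conclusion is conditional: the variation of the action is TCP invariant if the Lagrangian and the endpoint variations are. Such a statement presupposes a TCP operation that acts on the operators of a bounded region, whatever the state of the system. In this paper we establish that operation nonperturbatively and determine exactly how local it is.

For finite-component covariant fields the operation is given by a formula. Its invariance was proved by Pauli and L\"uders \cite{PL} for Lagrangians (see \cite{GT} for a general version) and by Jost \cite{Jost} for Wightman fields. Jost's proof needs no asymptotic condition, but it does need such fields. For general theories of local algebras, Epstein \cite{Epstein} proved TCP invariance of the S-matrix, and Borchers \cite{Borchers92} constructed a TCP operator in two dimensions. In four dimensions Guido and Longo \cite{GL} derived a TCP operator $\Theta$ from the geometric action of the modular groups of wedges, known as the Bisognano--Wichmann property. This property holds for Wightman fields \cite{BW}, for conformal theories \cite{BGL}, and for large classes of asymptotically complete massive \cite{Mund} and massless \cite{DM} theories. Further criteria are found in \cite{BY,MNO}.

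The general algebraic theorem leaves two gaps. First, it describes the action of $\Theta$ on the algebras of infinite wedges. For smaller regions one must replace the given algebras by intersections of wedge algebras, the dual net (see the remark after Theorem 1 of \cite{Mund}). The dual net is strictly larger when Haag duality fails, as it does for generalized free fields \cite{Landau} and for the invariants of a spontaneously broken symmetry \cite{Roberts}. The theorem then does not say that the conjugate of a local operator is local, or even quasilocal.

Second, $\Theta$ is constructed from one vacuum vector, and the theorem does not compare different vacua. The algebraic theory of antisolitons \cite{Schlingemann}, for example, works with a single local TCP map that is implemented in all vacua at once.

We close both gaps, assuming the Bisognano--Wichmann property. Theorem~\ref{formula} expresses the TCP conjugate of a local operator through Poincar\'e transformations in a bounded part of the identity component. Theorem~\ref{local} gives its localization, and Theorem~\ref{natural} its independence of the vacuum. Theorem~\ref{sharp} shows that the localization cannot be improved. To our knowledge these results are new.

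\section{Review of Action Principle and Modular Methods}

\subsection{Local algebras}

Let $O_r=\{|x^0|+|{\bf x}|<r\}$. A double cone $O$ is a Poincar\'e transform of some $O_r$. We write $O^{(c)}$ for its dilation by the factor $c$ about its center, and $-O$ for its image under $x\to-x$.

A \emph{net} is an increasing family of von Neumann algebras $\F(O)$ on a Hilbert space, with the following properties.
\begin{enumerate}
\item A strongly continuous unitary representation $U$ of the covering of the proper orthochronous Poincar\'e group acts covariantly: $\alpha_g\F(O)=\F(gO)$, where $\alpha_g={\rm Ad}\,U(g)$. The energy is positive.
\item There is a $U$-invariant unit vector $\Omega$ which is cyclic for $\bigcup_O\F(O)$.
\item A unitary involution $\Gamma$ fixes $\Omega$, commutes with $U$ and preserves each $\F(O)$. With $Z=(1+i\Gamma)/(1+i)$, the algebras $Z\F(O)Z^*$ and $\F(\tilde O)$ commute when $O$ and $\tilde O$ are spacelike separated.
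\end{enumerate}
The last condition expresses the normal Bose and Fermi commutation relations. An operator has \emph{type} $\kappa\in\{0,\frac12\}$ if $\Gamma A\Gamma=e^{2\pi i\kappa}A$. In that case $ZA\Omega=e^{-i\pi\kappa}A\Omega$. Every element of $\F(O)$ is a linear combination of self-adjoint elements of definite type. The quasilocal algebra $\F$ is the norm closure of $\bigcup_O\F(O)$. A \emph{subnet} is an increasing family of von Neumann subalgebras ${\cal B}(O)\subset\F(O)$ which is covariant under $U$ and invariant under $\Gamma$.

\subsection{The action principle and additivity}

A net is \emph{additive} if $\F(O)$ is generated by the algebras $\F(O_i)$ whenever $O$ is the union of the double cones $O_i$.

This property follows from the action principle. Let $S(f)$ be the unitary operator produced by a change of the action with smooth, compactly supported sources $f$. Bogoliubov's causal form of the principle \cite{BS} is
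\begin{equation}
S(f+g+h)=S(f+g)\,S(g)^{-1}\,S(g+h) \label{causal}
\end{equation}
whenever the support of $f$ does not meet the past of the support of $h$. Repeated use of (\ref{causal}) writes $S(f)$ as a product of factors $S(f_i)^{\pm1}$ with arbitrarily small supports inside that of $f$. Hence a net in which $\F(O)$ is generated by the $S(f)$ with ${\rm supp}\,f\subset O$ is additive (Sec.~4 of \cite{DF}).

\subsection{Strong reflection for wedges}

Let $W=\{x^1>|x^0|\}$, and let $\F(W)$ be generated by the $\F(O)$ with $O\subset W$. The vector $\Omega$ is cyclic and separating for $\F(W)$, by the Reeh--Schlieder argument and locality. Let $\Delta$ and $J$ be its modular operator and modular conjugation.

We use the coordinates $a=x^0+x^1$ and $b=x^0-x^1$. Translations in this plane are represented by
\[
U(x)=e^{i(p_1a+p_2b)},\qquad p_1,p_2\ge0 .
\]
For $\lambda>0$ let $\Lambda(\lambda)$ be the boost $(a,b)\to(\lambda a,b/\lambda)$. \emph{All nets in this paper are assumed to have the Bisognano--Wichmann property}
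\begin{equation}
U(\Lambda(\lambda))=\Delta^{-i(\log\lambda)/2\pi}. \label{BW}
\end{equation}
Some assumption of this kind is needed, since infinite-component fields can violate the TCP theorem \cite{OT}.

Let $\rho$ be a lift of the rotation by $\pi$ about the $x^1$ axis, and put
\[
\Theta=Z^*JU(\rho),\qquad \vartheta(A)=\Theta A\Theta^{-1}.
\]
The theorem of Guido and Longo \cite{GL}, restated in Sec.~1 of \cite{Mund}, gives
\begin{equation}
\Theta\,U(x,g)\,\Theta^{-1}=U(-x,g),\qquad
\vartheta\F(\tilde W)=\F(-\tilde W),\qquad \Theta^2=U(\rho^2) \label{GL}
\end{equation}
for all translations $x$, all $g\in SL(2,\mathbb C)$ and all wedges $\tilde W$. In particular $JU(x)J=U(-x)$ for $x$ in the $(a,b)$ plane. Their hypothesis that $\Omega$ is cyclic for spacelike cones holds here, because every double cone can be translated into any such cone.

\section{Complete Derivation of Local TCP Invariance}

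\subsection{Continuation of the boosts}

Let $A\in\F(O_r)$ be self-adjoint of type $\kappa$, and let $\Psi=A\Omega$. Define a function on both real half-lines by
\begin{equation}
\Psi(\lambda)=\lambda^\kappa U(\Lambda(\lambda))\Psi,\qquad
\Psi(-\lambda)=\lambda^\kappa U(\Lambda(\lambda))Z^*J\Psi\qquad(\lambda>0). \label{Psi}
\end{equation}
Our aim is to recover $\Psi(-1)$ from translates of the vectors with $\lambda>0$.

\begin{lemma}\label{boost}
There are vector functions $Y_\pm(\lambda)$, holomorphic for $\pm\Imag\lambda>0$ and continuous up to $\mathbb R\setminus\{0\}$, such that $\|Y_\pm(\lambda)\|\le|\lambda|^\kappa\|\Psi\|$ and
\begin{equation}
\Psi(\lambda)=e^{\mp ir(p_1\lambda-p_2/\lambda)}\,Y_\pm(\lambda)\qquad\mbox{for all real }\lambda\ne0. \label{Y}
\end{equation}
\end{lemma}

\begin{pf}
Let $v$ be the translation $(a,b)=(r,-r)$, so that $O_r\pm v\subset\pm W$. The self-adjoint operators $\alpha_v(A)$ and $Z\alpha_{-v}(A)Z^*$ lie in $\F(W)$ and $\F(W)'$ respectively. Tomita's relations give
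\[
\Delta^{1/2}U(v)\Psi=JU(v)\Psi,\qquad
\Delta^{-1/2}U(-v)\Psi=e^{2\pi i\kappa}JU(-v)\Psi .
\]
Therefore
\[
Y_\pm(\lambda)=\lambda^\kappa\Delta^{-i(\log\lambda)/2\pi}U(\pm v)\Psi,\qquad 0\le\pm\arg\lambda\le\pi,
\]
has the stated analyticity and bound. For $\lambda>0$ we have $U(\Lambda(\lambda)v)=e^{ir(p_1\lambda-p_2/\lambda)}$, so (\ref{Y}) follows from (\ref{BW}). On the other half-line, the relations above and $JU(v)J=U(-v)$ give
\[
Y_\pm(-\lambda)=\lambda^\kappa U(\Lambda(\lambda))U(\mp v)\,e^{i\pi\kappa}J\Psi=U(\mp\Lambda(\lambda)v)\Psi(-\lambda),
\]
since $e^{i\pi\kappa}J\Psi=Z^*J\Psi$. This is (\ref{Y}) at $-\lambda$.
\end{pf}

At complex $\lambda$ the exponential in (\ref{Y}) grows exponentially with the energy. No fixed smearing function of compact support can damp it. This is why analyticity in $\lambda$ alone gives no bounded localization region.

\subsection{A kernel connecting two components of the Poincar\'e group}

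Fix $R>3r$, and choose the unit of length so that $r<1$ and $R>3$. In this subsection and the next, $x=(a,b)$ and $d^2x=da\,db$. Set
\[
\cU=\{(x,\lambda):\ \lambda>0,\ \ |a|+\lambda<R,\ \ |b|+1/\lambda<R\}.
\]
For $(x,\lambda)\in\cU$ the tips $(a\pm r\lambda,\,b\pm r/\lambda)$ of the double cone $x+\Lambda(\lambda)O_r$ lie in $O_R$. Hence
\begin{equation}
x+\Lambda(\lambda)O_r\subset O_R\qquad\mbox{for }(x,\lambda)\in\cU. \label{inside}
\end{equation}

We construct a holomorphic weight that suppresses the complement of $\cU$. The use of such weights goes back to Carleman, Goluzin and Krylov \cite{Aizenberg}. The use of positive energy to enlarge a localization region goes back to Borchers \cite{Borchers61}. The weight needed here comes from
\begin{equation}
\ell(x,\lambda)=\log\lambda+\sum_\pm\log(R-1/\lambda\pm b)-\sum_\pm\log(R-\lambda\pm a), \label{ell}
\end{equation}
with principal branches, on the domain
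\begin{equation}
\Imag\lambda>0,\qquad|\Imag a|<\Imag\lambda,\qquad|\Imag b|<\Imag(-1/\lambda). \label{domain}
\end{equation}
It has three properties.

First, each of the five terms of (\ref{ell}), taken with its sign, has imaginary part in $(0,\pi)$. Thus $\Imag\ell\ge\arg\lambda>0$ on (\ref{domain}).

Second, at real boundary points each term has imaginary part $0$ or $\pi$, and all five vanish exactly on $\cU$. Thus $\Imag\ell\ge\pi$ at the real points outside $\cU$, apart from the zeros of the five arguments.

Third, $\ell$ continues holomorphically to a neighborhood of $(x,\lambda)=(0,-1)$. There it is even in $a$ and in $b$, and
\begin{equation}
\ell(0,-1)=i\pi,\qquad \partial_\lambda\ell(0,-1)=-1+\frac4{R+1}=-\delta,\qquad
\delta=\frac{R-3}{R+1}>0. \label{delta}
\end{equation}
So $\Imag\ell(0,\lambda)<\pi$ just above $\lambda=-1$. This is the origin of the factor 3.

For integers $n\ge2$ let
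\[
\epsilon_n=\frac{\log n}{n},\qquad\lambda_n=-1+i\epsilon_n,\qquad E=n^{2/3}.
\]
Choose a function $\varphi$ with $\int\varphi=1$ whose Fourier transform is smooth and supported in $[-1,1]$. It is entire, and for every $N$
\begin{equation}
|\varphi(z)|\le C_N(1+|z|)^{-N}e^{|\Imag z|}. \label{PW}
\end{equation}
Define, for $\omega\in\mathbb R^2$,
\begin{align}
k_n(x,\lambda)&=\frac{i-1}{\lambda+i}\,E^2\varphi(Ea)\varphi(Eb)\,e^{iE(\lambda-1/\lambda)}\,
e^{in[\ell(x,\lambda)-\ell(0,\lambda_n)]}, \label{k}\\
q_n(\omega,\lambda)&=e^{-ir(|\omega_1|\lambda-|\omega_2|/\lambda)}\int_{\mathbb R^2}d^2x\;k_n(x,\lambda)\,e^{i(\omega_1a+\omega_2b)}. \label{q}
\end{align}
At real $\lambda$ we take boundary values from above.

\begin{lemma}\label{kernel}
(i) For each $n$, the function $q_n(\omega,\lambda)$ is holomorphic in $\Imag\lambda>0$ and continuous up to $\mathbb R\setminus\{0\}$, and $(\lambda+i)q_n(\omega,\lambda)$ is bounded in $\omega$ and $\lambda$.

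(ii) There is a constant $C$ such that, for all $n$ and all real $\lambda\ne0$,
\[
\int_{\{x:\,(x,\lambda)\notin\cU\}}d^2x\;|k_n(x,\lambda)|\le\frac{C\,n^{-\delta}}{|\lambda+i|}.
\]

(iii) The functions $q_n(\omega,\lambda_n)$ are bounded uniformly in $n$ and $\omega$. They converge pointwise to $e^{ir(|\omega_1|-|\omega_2|)}$ as $n\to\infty$.
\end{lemma}

\begin{pf}
(i) Since $|e^{in\ell}|\le1$, holomorphy and continuity follow by dominated convergence. For the bound, shift the contours in (\ref{q}) to
\begin{equation}
\Imag a=r\,{\rm sgn}(\omega_1)\Imag\lambda,\qquad \Imag b=r\,{\rm sgn}(\omega_2)\Imag(-1/\lambda). \label{shift}
\end{equation}
They stay inside (\ref{domain}) because $r<1$. On them the modulus of $e^{i(\omega_1a+\omega_2b)}$ exactly cancels that of the prefactor in (\ref{q}). Thus $|q_n|$ is at most the integral of $|k_n|$ over (\ref{shift}). By (\ref{PW}), the integral of $E^2|\varphi(Ea)\varphi(Eb)|$ over these contours is at most $Ce^{rE\Imag(\lambda-1/\lambda)}$. This growth is compensated by $|e^{iE(\lambda-1/\lambda)}|=e^{-E\Imag(\lambda-1/\lambda)}$.

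(ii) By (\ref{delta}),
\begin{equation}
\Imag\ell(0,\lambda_n)=\pi-\delta\epsilon_n+O(\epsilon_n^2). \label{gain}
\end{equation}
Outside $\cU$ we have $\Imag\ell\ge\pi$ for almost every $x$. The last factor of (\ref{k}) is then bounded by $e^{-n\delta\epsilon_n+O(n\epsilon_n^2)}\le Cn^{-\delta}$. The integral of the modulus of the other factors is $\sqrt2\,\|\varphi\|_1^2/|\lambda+i|$.

(iii) Put $\lambda=\lambda_n$. The shifts (\ref{shift}) are now at most $\epsilon_n$, and $E\epsilon_n\to0$. We split the integral into two parts.

Where $|\Real a|,|\Real b|\le n^{-3/5}$, evenness of $\ell$ gives
\[
n\,|\ell(x,\lambda_n)-\ell(0,\lambda_n)|\le Cn(|a|^2+|b|^2)=O(n^{-1/5}).
\]
The last factor of (\ref{k}) therefore tends to 1 uniformly on this part.

On the remaining part we use $\Imag\ell\ge\arg\lambda_n\ge\pi-\epsilon_n$. With (\ref{gain}), this bounds the same factor by $e^{n\epsilon_n}=n$ for large $n$. Here $|Ea|$ or $|Eb|$ exceeds $n^{1/15}$, so by (\ref{PW}) the integral of $|k_n|$ over this part tends to zero.

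These estimates hold both on (\ref{shift}) and on the real contour. The former gives the uniform bound. The latter gives the limit, because $E^2\varphi(Ea)\varphi(Eb)$ is an approximate identity and the two remaining factors of (\ref{k}) tend to 1.
\end{pf}

\subsection{TCP as a limit of Poincar\'e transformations}

Define the bounded real functions
\begin{equation}
\nu_n(x,\lambda)=\frac1\pi\,\frac{\epsilon_n}{(\lambda+1)^2+\epsilon_n^2}\;\Real k_n(x,\lambda). \label{nu}
\end{equation}
They do not depend on the theory.

\begin{theorem}\label{formula}
Let $R>3r$, and let $A\in\F(O_r)$ be self-adjoint of type $\kappa$. The weak integrals
\begin{equation}
A_n=\int_{\cU}d^2x\,d\lambda\;\nu_n(x,\lambda)\,\lambda^\kappa\;\alpha_x\alpha_{\Lambda(\lambda)}\alpha_\rho(A) \label{An}
\end{equation}
are self-adjoint elements of $\F(O_R)$, and $A_n\Omega\to\vartheta(A)\Omega$ in norm. If $\chi$ is a bounded continuous real function with $\chi(t)=t$ for $|t|\le\|A\|$, then
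\begin{equation}
\vartheta(A)=\lim_{n\to\infty}\chi(A_n) \label{limit}
\end{equation}
in the strong operator topology.
\end{theorem}

\begin{pf}
The first statement follows from (\ref{inside}) and the reality of $\nu_n$. Apply Lemma~\ref{boost} to $\alpha_\rho(A)\in\F(O_r)$, so that $\Psi=U(\rho)A\Omega$ and $\Psi(-1)=\vartheta(A)\Omega$. With $p=(p_1,p_2)$, define for $\Imag\lambda>0$
\[
X_n(\lambda)=\tfrac12\,q_n(p,\lambda)\,Y_+(\lambda)+\tfrac12\,q_n(-p,\lambda)^*\,Y_-(\bar\lambda).
\]
The first term is holomorphic and the second is antiholomorphic. Both are bounded, by Lemma~\ref{kernel}(i) and $|\lambda|^\kappa\le|\lambda+i|$. Both are continuous up to $\mathbb R\setminus\{0\}$, by dominated convergence in the spectral representation of $p$. Since $p_1,p_2\ge0$, equations (\ref{Y}) and (\ref{q}) give the boundary values
\[
X_n(\lambda)=\int d^2x\;\Real k_n(x,\lambda)\;U(x)\Psi(\lambda).
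\]
A bounded harmonic function is the Poisson integral of its boundary values, so
\begin{equation}
X_n(\lambda_n)=\int_{\mathbb R^3}d^2x\,d\lambda\;\nu_n(x,\lambda)\,U(x)\Psi(\lambda). \label{Poisson}
\end{equation}

The part of this integral over $\cU$ is $A_n\Omega$. By Lemma~\ref{kernel}(ii) and $\|\Psi(\lambda)\|=|\lambda|^\kappa\|\Psi\|$, the rest has norm at most $Cn^{-\delta}\|\Psi\|$. By Lemma~\ref{kernel}(iii), the left side converges in norm to
\[
\tfrac12\,e^{ir(p_1-p_2)}Y_+(-1)+\tfrac12\,e^{-ir(p_1-p_2)}Y_-(-1)=\Psi(-1).
\]
Hence $A_n\Omega\to\vartheta(A)\Omega$.

Now choose a wedge $\tilde W\supset O_R$. Since $O_r\subset-\tilde W$, equation (\ref{GL}) shows that $\vartheta(A)\in\F(\tilde W)$. For $B\in\F(\tilde W)'$ we therefore have
\[
A_nB\Omega=BA_n\Omega\to B\vartheta(A)\Omega=\vartheta(A)B\Omega .
\]
The vectors $B\Omega$ are dense, so they form a common core for the bounded operators $A_n$ and $\vartheta(A)$. Convergence of self-adjoint operators on a common core implies strong resolvent convergence. That in turn implies strong convergence of all their bounded continuous functions (Theorems VIII.25(a) and VIII.20(b) of \cite{RS}). Thus $\chi(A_n)\to\chi(\vartheta(A))=\vartheta(A)$.
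\end{pf}

\subsection{Localization and independence of the vacuum}

\begin{theorem}\label{local}
For every double cone $O$ and every $c>3$,
\begin{equation}
\vartheta\F(O)\subset\F(-O^{(c)}). \label{three}
\end{equation}
In particular $\vartheta$ is an antilinear automorphism of the quasilocal algebra. If the net is additive, for instance if it is generated by operators $S(f)$ obeying (\ref{causal}), then
\begin{equation}
\vartheta\F(O)=\F(-O). \label{exact}
\end{equation}
The same statements hold, with the same $\vartheta$, for every subnet.
\end{theorem}

\begin{pf}
Let $\cal B$ be a subnet, possibly $\F$ itself. If $A\in{\cal B}(O_r)$ is self-adjoint of definite type, then $A_n$ and $\chi(A_n)$ lie in ${\cal B}(O_R)$, and so does their limit (\ref{limit}). This proves (\ref{three}) for $O_r$, and (\ref{GL}) extends it to all double cones. The map $\vartheta^2=\alpha_{\rho^2}$ takes each ${\cal B}(O)$ onto itself, so $\vartheta$ is onto the quasilocal algebra.

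For each $y\in O$ choose a double cone $O_y$ centered at $y$ with $O_y^{(4)}\subset O$. Then $\vartheta{\cal B}(O_y)\subset{\cal B}(-O)$. In the additive case these algebras generate $\vartheta{\cal B}(O)$, so $\vartheta{\cal B}(O)\subset{\cal B}(-O)$. The same inclusion for $-O$ gives ${\cal B}(-O)=\vartheta^2{\cal B}(-O)\subset\vartheta{\cal B}(O)$.
\end{pf}

The right side of (\ref{limit}) involves only the local algebra and the Poincar\'e automorphisms. This makes it possible to compare different vacua.

\begin{theorem}\label{natural}
Let $\F_1$ and $\F_2$ be two nets, with TCP maps $\vartheta_1$ and $\vartheta_2$. Let $\pi:\F_1\to\F_2$ be a unital $*$-homomorphism which maps each local algebra normally into some local algebra, and which intertwines the Poincar\'e actions and the gradings. Then
\[
\pi\circ\vartheta_1=\vartheta_2\circ\pi ,
\]
whether or not $\pi$ relates the two vacuum states.
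\end{theorem}

\begin{pf}
Let $A$ be local and self-adjoint of definite type. Choose $r$ with $A\in\F_1(O_r)$ and $\pi(A)\in\F_2(O_r)$, and take $R>3r$. Normality on $\F_1(O_R)$ allows $\pi$ to pass through the integral (\ref{An}). Hence $\pi(\chi(A_n))=\chi(\pi(A)_n)$. The sequence $\chi(A_n)$ is bounded, so normality also allows $\pi$ to pass through the limit (\ref{limit}). This gives $\pi(\vartheta_1A)=\vartheta_2\pi(A)$, and such operators $A$ span a norm dense subspace.
\end{pf}

Two cases deserve mention. If $\pi$ is the representation defined by a second, locally normal vacuum satisfying (\ref{BW}), then the TCP operator of that vacuum implements the same $\vartheta$. If $\pi$ is an internal symmetry, that is, an automorphism preserving each $\F(O)$ and commuting with $\alpha$ and the grading, then $\pi$ commutes with $\vartheta$ even when it is spontaneously broken.

\subsection{TCP invariance of the variation of the action}

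Consider a first order change of the action, formally $\int d^4x\,\alpha_x(L)$. Here $L\in\F(O_r)$ is any self-adjoint Bose operator, with no prescribed Lorentz transformation law. The density $L$ matters only up to total derivatives, which we make precise as follows. For self-adjoint $B,\tilde B\in\F(O_R)$, write $B\sim\tilde B$ if $(B-\tilde B)\Omega$ lies in the closed real span of the vectors $(\alpha_x(D)-D)\Omega$, where $D$ is self-adjoint and both $D$ and $\alpha_x(D)$ lie in $\F(O_R)$.

\begin{corollary}\label{action}
Let $R>3r$. If $\alpha_g(L)\sim L$ for all Lorentz transformations $g$ with $gO_r\subset O_R$, then $\vartheta(L)\sim L$.
\end{corollary}

\begin{pf}
If $(x,\lambda)\in\cU$, then also $(0,\lambda)\in\cU$. With $g=\Lambda(\lambda)\rho$ we thus have $\alpha_x\alpha_g(L)\sim\alpha_g(L)\sim L$. Integration gives $L_n\sim m_nL$, where $m_n=\int_\cU\nu_n$. Theorem~\ref{formula} gives $L_n\Omega\to\vartheta(L)\Omega$ and, applied to the unit operator, $m_n\to1$.
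\end{pf}

In this sense a Lorentz invariant variation of the action is automatically TCP invariant. The Lorentz invariance need not be manifest, and TCP invariance of the density is not assumed.

\section{Simple Examples}

\subsection{Two scalar fields: the factor 3 is optimal}

\begin{theorem}\label{sharp}
For every $R<3$ there is a net of Bose operators satisfying (\ref{BW}) for which $\vartheta\F(O_1)\not\subset\F(O_R)$.
\end{theorem}

\begin{pf}
We may assume $R>1$. Take two independent free massless scalar fields in five spacetime dimensions, and let $\phi_1,\phi_2$ be their restrictions to $x^4=0$. These are generalized free fields in four dimensions, acting on the Fock space of wave functions even in $x^4$. (The use of extra dimensions follows Dyson \cite{Dyson}.) By \cite{BW}, their Weyl algebras satisfy (\ref{BW}) and $\Theta\phi_j(x)\Theta^{-1}=\phi_j(-x)$.

Choose $0<\eta<(3-R)/4$ and an even test function $h\ge0$, $h\ne0$, supported in $O_\eta$. Let $e_0$ be the unit time vector, and put $f_\pm(x)=h(x\mp(1-\eta)e_0)$. These functions are supported in $O_1$, near its two tips. Set
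\[
K=\phi_1(f_+)+\phi_2(f_-),\qquad
\F(O)=\{\alpha_g(e^{isK}):\ s\in\mathbb R,\ gO_1\subset O\}'' .
\]
This family is increasing, covariant and local.

We next check cyclicity and (\ref{BW}). For $g=(x,\Lambda)$ and $u=\Lambda e_0$, the one-particle vector $U(g)K\Omega$ is
\[
e^{ipx}\,\hat h(\Lambda^{-1}p)\,\big(e^{i(1-\eta)pu},\,e^{-i(1-\eta)pu}\big).
\]
Two different values of $u$ give linearly independent vectors in $\mathbb C^2$ for almost every $p$. Since $x$ is arbitrary, these vectors are total in the one-particle space, so $\Omega$ is cyclic. The algebra $\F(W)$ is then a cyclic, boost invariant subalgebra of the wedge algebra of the fields. By Takesaki's theorem \cite{Takesaki}, a subalgebra that is cyclic and invariant under the modular group is the whole algebra. Thus $\F$ satisfies (\ref{BW}), with the same $\Theta$.

Suppose $gO_1\subset O_R$. The support of $f_+$ lies in the future of $-e_0+(2-2\eta)e_0$. The time coordinate of the image of the tip $-e_0$ is at least $-R$, and $u^0\ge1$. Hence every test function of $\phi_1$ occurring in the generators of $\F(O_R)$ is supported in the slab
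\begin{equation}
2-2\eta-R\le x^0\le R. \label{slab}
\end{equation}
On the other hand
\[
\vartheta(e^{isK})=e^{-is(\phi_1(f_-)+\phi_2(f_+))},
\]
and the support of $f_-$ lies in the past of $(-1+2\eta)e_0$. By the choice of $\eta$, this point is below the slab.

Choose $t_1$ and $t_2$ with $-1+2\eta<t_1<2-2\eta-R$ and $t_2>R$. Consider the two five-dimensional points
\[
x^0=\tfrac12(t_1+t_2),\qquad{\bf x}=0,\qquad x^4=\pm\tfrac12(t_2-t_1).
\]
Small neighborhoods of them are spacelike to the slab (\ref{slab}) in $x^4=0$, and lie in the timelike future of all of ${\rm supp}\,f_-$. Smear the first five-dimensional field with a nonzero, nonnegative test function which is even in $x^4$ and supported in these neighborhoods. Call the result $Q$.

By locality, $e^{iQ}$ commutes with $\F(O_R)$. Inside the forward cone, the five-dimensional commutator function is a nonzero constant times $(x^2)^{-3/2}$. So $[Q,\phi_1(f_-)]$ is a nonzero number, and $e^{iQ}$ fails to commute with $\vartheta(e^{isK})$ for some $s$. That operator is therefore not in $\F(O_R)$.
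\end{pf}

The example also shows that additivity cannot be dropped from (\ref{exact}).

\subsection{Bound and unstable states in any sector}

Let $\pi$ be any representation of $\F$ in which translations are implemented by unitaries $V(x)$. It may describe charged particles, infraparticles or a thermal medium, and it need not extend to the dual net. Choose an antiunitary involution $I$ on its Hilbert space. By Theorem~\ref{local} we may define
\[
\bar\pi(A)=I\,\pi(\vartheta A)\,I,\qquad\bar V(x)=I\,V(-x)\,I .
\]
By (\ref{GL}), $\bar V$ implements the translations in $\bar\pi$. For every vector $\Phi$,
\[
\langle I\Phi,\bar V(x)I\Phi\rangle=\langle\Phi,V(x)\Phi\rangle .
\]
The conjugate state thus has the same energy-momentum distribution and the same survival amplitude at all times. Bound state masses, line shapes and lifetimes agree. If $e^{isN}$ implements a group of internal symmetries in $\pi$, then by Theorem~\ref{natural} the same group is implemented in $\bar\pi$ by $Ie^{isN}I=e^{-isINI}$. The charges are therefore reversed.

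\subsection{A subsystem without boosts}

Let $\phi_1,\phi_2$ be independent free scalar fields of equal mass. The field $\phi_1+\partial_0\phi_2$ generates an additive subsystem which is covariant under translations and rotations. Its one-particle wave functions are proportional to $(1,ip^0)$, while their TCP conjugates are proportional to $(1,-ip^0)$. So $\vartheta$ does not restrict to this subsystem, however much the regions are enlarged. The concern raised in \cite{SS}, that TCP may be lost in a non-relativistic reduction, is thus justified. By Theorem~\ref{local}, it cannot be lost in passing to a Poincar\'e covariant subsystem.

\section{Final Conclusions}

For nets with the Bisognano--Wichmann property, TCP is a symmetry of the given local algebras, with no passage to the dual net. It enlarges localization regions by at most a factor arbitrarily close to 3, and no factor below 3 holds in general. Under the causal action principle, or any other source of additivity, it reflects them exactly. Formula (\ref{limit}) determines it from the Poincar\'e action alone. It is therefore shared by covariant subsystems and by different vacua, and it assigns a conjugate to every bound or unstable state.

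The derivation of Theorem~\ref{formula} uses only one boost and the translations in its plane, apart from the fixed rotation $\rho$. With $\rho$ omitted and $Z^*J$ in place of $\Theta$, it applies to the reflection of $x^0$ and $x^1$ in every spacetime dimension $d\ge2$.

We have assumed the Bisognano--Wichmann property in each vacuum considered. Whether it passes automatically from one vacuum to every other locally normal vacuum is not decided here.

\end{document}
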